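\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,graphicx}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\PR}{\Phi^+}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\um}{\underline{m}}
\newcommand{\us}{\underline{s}}
\newcommand{\pb}{\prec^{\mathtt b}}
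\newcommand{\gdist}{\operatorname{gdist}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ko}{\mathbf{k}}
\newcommand{\UB}{U_q'(B^{(1)}_{n+1})}
\newcommand{\hh}{\tfrac h2}

\title[Folded AR-quivers via a strip]{Folded AR-quivers via a strip in the plane:
a short proof for the denominator formulas and Dorey's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{longest element, twisted Coxeter elements, folded AR-quivers,
folded distance polynomials, denominator formulas, Dorey's rule}
\subjclass[2020]{17B37, 05E10, 81R50}

\begin{document}

\begin{abstract}
Oh and Suh proved that the folded Auslander--Reiten quivers of type $A_{2n+1}$
encode the denominator formulas and Dorey's rule for the quantum affine algebra
$\UB$. We give a short proof of both statements. All the quivers are realized in
one periodic subset of the plane, whose symmetries put each comparable pair of
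roots in a normal form. One path decomposition then lists the sequences lying
below the pair. There are at most two, and both statements are read from this list.
\end{abstract}

\maketitle

\section*{Introduction}

A Dynkin quiver $Q$ singles out a commutation class of reduced words of the
longest element $w_0$, and its Auslander--Reiten (AR) quiver is the Hasse quiver
of the convex order which this class induces on the positive roots \cite{Be99}.
The same order sees the representation theory of the quantum affine algebra. In
types $A$ and $D$, a statistic on pairs of roots, the \emph{generalized distance},
recovers the denominators $d_{k,l}(z)$ of the normalized $R$-matrices between
fundamental modules. The relations $\al+\be=\ga$ recover \emph{Dorey's rule},
which says when one fundamental module is a quotient of a tensor product of two
others. See \cite{Oh19} and the references there.

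For $\UB$, Oh and Suh \cite{OS16} replaced the classes of Dynkin quivers by the
\emph{twisted adapted classes} of type $A_{2n+1}$, and attached a \emph{folded
AR-quiver} to each of them. Their main result
\cite[Theorems 8.13 and 9.3]{OS16} has two parts.
\begin{enumerate}
\item[(i)] The folded distance polynomials of \emph{every} twisted adapted class satisfy
\[ d_{k,l}(z)=\widehat D_{k,l}(z)\,(z-q^{2n+1})^{\delta_{kl}}. \]
\item[(ii)] Up to a common shift, the triples of fundamental modules in Dorey's
rule are exactly the coordinates of the triples $(\al,\be,\ga)$ such that
$(\al,\be)$ is a minimal pair of $\ga$ for some twisted adapted class.
\end{enumerate}
They obtain each quiver by a surgery on an AR-quiver of type $A_{2n}$, cut it into
five regions in order to label it, and treat pairs of roots according to their
positions, using earlier theorems on distances and minimal pairs for Dynkin
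quivers. The published version \cite{OS19} also proceeds by surgery and labeling.
These results are applied in \cite{KO19}. Later, Fujita and Oh \cite{FO21}
constructed the quivers uniformly from generalized Coxeter elements, and related
them and the denominators to the inverse quantum Cartan matrix. We know of no
earlier proof of (i) and (ii) other than that of \cite{OS16,OS19}.

\medskip

Our aim is to prove (i) and (ii) directly from the definitions. Each statement
compares a combinatorial quantity with a known list, namely the denominators
computed in \cite{Oh15} and the rule of Chari and Pressley \cite{CP96}. As in
\cite{OS16}, we quote these two lists. On the combinatorial side we use only basic
facts on reduced words. No result on Dynkin quivers is needed, and from
\cite{OS16} we take only definitions.

We first identify the twisted adapted classes with the \emph{windows} of an
explicit subset $\VV$ of the plane, ordered componentwise, in which the point
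$(a,b)$ carries a root $\ep_a-\ep_b$ (Proposition \ref{prop:window}). The
sequences below a pair depend only on the rectangle spanned by the pair, and not on
the window. So, secondly, we move the pair to a normal form by a symmetry of $\VV$.
A sequence below it is then a union of two increasing paths, and there are at most
two ways to choose them (Proposition \ref{prop:key}). This argument is the same
for all classes and all residues. In the last two sections we obtain (i) by listing
the pairs that have a sequence below them (Theorem \ref{thm:denom}), and (ii) by
listing those that have only a root below them (Theorem \ref{thm:Dorey}).

The model is built from known ideas. The integer points of $\VV$ form the usual
strip of type $A_{2n}$, coordinatized by diagonals of a polygon
(cf.\ \cite{CCS06}), and the extra middle row is the one inserted in the surgery
of \cite{OS16}. Infinite periodic versions of the twisted quivers appear in
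\cite{HO19,FO21}. Proposition \ref{prop:window} is an explicit form of the
description of twisted adapted classes in \cite{OS16,FO21}, which we reprove in
full. What is new here is the normal form and the path argument of Section
\ref{sec:dist}, together with the extremal argument which makes (i) hold in every
class.

\section{Twisted adapted classes and sequences of positive roots}

We fix $n\ge1$ and put
\[ h=2n+1,\qquad N=h(n+1),\qquad I=\{1,\dots,2n+1\},\qquad \bar I=\{1,\dots,n+1\}. \]
For $i\in I$, let $i^\vee=2n+2-i$ and $\bar i=\min(i,i^\vee)\in\bar I$. The root
system $\Phi$ of type $A_{2n+1}$ consists of the vectors $e_a-e_b$
$(1\le a\ne b\le 2n+2)$. Its simple roots are $\al_i=e_i-e_{i+1}$, its Weyl group
is $W$, and $|\PR|=N$. The diagram automorphism $\vee$ acts linearly by
$e_m\mapsto-e_{2n+3-m}$.

\subsection{Twisted adapted classes and folded AR-quivers}
A reduced word $\ii_0=i_1\cdots i_N$ of $w_0$ lists $\PR$ as
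$\be_k=s_{i_1}\cdots s_{i_{k-1}}(\al_{i_k})$. The \emph{residue} $i_k$ of $\be_k$
depends only on the root and the commutation class $[\ii_0]$. We write
$\al\prec\be$ if $\al$ precedes $\be$ for every word in $[\ii_0]$. This order is
\emph{convex}: if $\al$, $\be$ and $\al+\be$ are positive roots, then $\al+\be$
lies strictly between $\al$ and $\be$ \cite{Pa94}. We use its standard description
as a heap.

\begin{lemma}[see \cite{St96}]\label{lem:heap}
Let $P$ be a finite poset labeled by $I$. Assume that elements with equal or
adjacent labels are comparable, and that the labels of each covering pair are
adjacent. Then the words read from the linear extensions of $P$ form exactly one
commutation class. If they are reduced words of $w_0$, then sending each element
to the root at its position identifies $P$ with $(\PR,\prec)$.
\end{lemma}

Consider the \emph{rotation}, or reflection functor,
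\begin{equation}\label{eq:rot}
i_1i_2\cdots i_N\ \longmapsto\ i_2\cdots i_N\,i_1^\vee .
\end{equation}
Since $w_0(\al_{i^\vee})=-\al_i$, one side is a reduced word of $w_0$ if and only
if the other is, and the roots of the right side are
$s_{i_1}(\be_2),\dots,s_{i_1}(\be_N),s_{i_1}(-\be_1)$.

\begin{definition}[\cite{OS16}]
A commutation class is \emph{twisted adapted} if its words can be reached by
commutations, rotations and inverse rotations from
\[ \ii_0^\circ=\prod_{j=0}^{2n}(1\ 2\ \cdots\ n+1)^{j\vee}. \]
Here the exponent means that $\vee$ is applied $j$ times to each letter.
\end{definition}

The AR-quiver of such a class is the Hasse quiver of $\prec$, with an arrow
$\be\to\al$ when $\be$ covers $\al$. (In \cite{OS16} the arrows join consecutive
occurrences of two adjacent letters. These are the covering pairs, because the
Dynkin diagram is a tree.) In the \emph{folded AR-quiver}, a root $\be$ of residue
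$i$ has the coordinate $\widehat\Omega(\be)=(\bar i,p(\be))\in\bar I\times\Z$, where
\begin{equation}\label{eq:coord}
p(\al)-p(\be)=
\begin{cases}
1&\text{if $\al$ or $\be$ has residue $n+1$,}\\
2&\text{otherwise,}
\end{cases}
\qquad\text{for each arrow }\be\to\al .
\end{equation}
We call $\bar i$ the \emph{folded residue}. The quiver is connected, so
\eqref{eq:coord} characterizes the coordinates of \cite[\S5.1, \S7.1]{OS16} up to
adding a constant to $p$. This constant plays no role below.

\subsection{Sequences}
Fix a class $[\ii_0]$. A \emph{sequence} is a finite multiset of positive roots,
and its \emph{weight} is their sum. A \emph{pair} $(\al,\be)$ is a sequence of two
distinct roots. If they are comparable, we write the smaller one first.

\begin{definition}[\cite{Mc15,Oh19}; see {\cite[\S6.2]{OS16}}]\hfill
\begin{enumerate}
\item For distinct sequences, $\um\pb\um'$ means the following. For each word in
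$[\ii_0]$, the multiplicity in $\um$ is less than that in $\um'$ both at the first
and at the last root where the multiplicities differ. If the weights are also equal,
we say that $\um$ is \emph{below} $\um'$. This relation is transitive.
\item A pair is \emph{simple} if no sequence is below it. A sequence is
\emph{simple} if every pair contained in it is simple.
\item The \emph{generalized distance} $\gdist(\um)$ is $0$ if $\um$ is simple.
Otherwise it is the largest number of terms in a chain of non-simple sequences
which ends at $\um$ and in which each term is below the next.
\item A pair $(\al,\be)$ is a \emph{minimal pair} of $\ga\in\PR$ if $\{\ga\}$ is
below it and there is no sequence $\um$ of weight $\ga$ with
$\{\ga\}\pb\um\pb(\al,\be)$.
\end{enumerate}
\end{definition}

For a pair, the first definition unwinds as follows.

\begin{lemma}\label{lem:interval}
An incomparable pair is simple. If $\al\prec\be$, a sequence $\um$ of weight
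$\al+\be$ is below $(\al,\be)$ if and only if $\al\prec\eta\prec\be$ for all
$\eta\in\um$.
\end{lemma}

\begin{proof}
Fix a word in the class. Distinct sequences of equal weight differ at two roots at
least, and the multiplicity in $\um$ can be the smaller one only at $\al$ and $\be$.
So the condition for this word says that every member of $\um$ lies strictly
between $\al$ and $\be$. Now let the word vary. If $\al$ and $\be$ are
incomparable, they are neighbors in some linear extension of $\prec$, and nothing
lies between them.
\end{proof}

\section{A strip containing all folded AR-quivers}

\subsection{The strip and its symmetries}
We rename the basis vectors by
\[ (e_1,\dots,e_{2n+2})=(\ep_0,\ep_1,\dots,\ep_n,\ \ep_*,\ \ep_{-1},\ep_{-2},\dots,\ep_{-n}), \]
and set $\ep_{x+h}=\ep_x$ for $x\in\Z$ and $\ep_x=\ep_*$ for $x\in\frac12+\Z$.

\begin{definition}
The \emph{strip} is the set
\[ \VV=\{(a,b)\in\Z^2\mid 0<b-a<h\}\ \sqcup\ \{(a,a+\hh)\mid a\in\tfrac12\Z\}, \]
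with $(a,b)\le(c,d)$ if and only if $a\le c$ and $b\le d$. Its elements are
\emph{vertices}. Those of the second kind are \emph{spin} vertices; they have
exactly one integral coordinate. A vertex has \emph{residue} $i$ if its
\emph{width} $b-a$ is the $i$-th of the numbers
\[ 1<2<\dots<n<\hh<n+1<\dots<2n . \]
We put
\[ \rho(a,b)=\ep_a-\ep_b\in\Phi,\qquad p(a,b)=-2(a+b)\in\Z . \]
For $k\in\bar I$, let $\VV_k$ be the set of vertices of residue $k$ or $k^\vee$,
and let $u_k=(0,\min(k,\hh))\in\VV_k$.
\end{definition}

\begin{lemma}\label{lem:cover}
Vertices with equal or adjacent residues are comparable. If $v$ covers $u$, then
their residues are adjacent, and $p(u)-p(v)$ is $1$ if one of them is spin and $2$
otherwise.
\end{lemma}

\begin{proof}
Let $u=(a,b)$ and $v=(c,d)$. Suppose that they are incomparable, say $a<c$ and
$b>d$. Their widths differ by $(c-a)+(b-d)>0$, so they are not both spin. Hence one
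of the two summands is an integer, and the widths differ by more than $1$. This
proves the first assertion.

Let $v$ cover $u$. If $u$ is spin, then $v$ does not share its non-integral
coordinate, so $u<(\lceil a\rceil,\lceil b\rceil)\le v$ and equality holds on the
right. Likewise $u=(\lfloor c\rfloor,\lfloor d\rfloor)$ if $v$ is spin. If neither
is spin, one of $(a+1,b)$ and $(a,b+1)$ is a vertex $\le v$, and so equals $v$. In
this case the two widths are not $n$ and $n+1$, since the midpoint would then be a
vertex. The second assertion holds in each case.
\end{proof}

Define three bijections of $\VV$ by
\[ G(a,b)=(b-n,\ a+n+1),\qquad S(a,b)=(b,\ a+h),\qquad R(a,b)=(-b,-a), \]
and two linear automorphisms of $\Phi$ by $\tau(\ep_x)=-\ep_{x-n}$ and
$\sigma(\ep_x)=-\ep_{-x}$ $(x\in\frac12\Z)$.

\begin{lemma}\label{lem:sym}\hfill
\begin{enumerate}
\item $G$ is an order automorphism which changes residue $i$ to $i^\vee$. We have
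$p(Gv)=p(v)-2$ and $\rho(Gv)=\tau\rho(v)$.
\item $S=G^h$. We have $v<Sv$ and $\rho(Sv)=-\rho(v)$.
\item $R$ is an order-reversing involution which preserves residues. We have
$p(Rv)=-p(v)$, $\rho(Rv)=\sigma\rho(v)$ and $RS=S^{-1}R$.
\item $\VV_k=\{G^ju_k\mid j\in\Z\}$. In particular, $p$ is injective on $\VV_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
These follow by substitution. Note that $G$ changes a width $m$ to $h-m$, that
$G^2$ is the translation by $(1,1)$, and that $G$ translates spin vertices by
$(\frac12,\frac12)$.
\end{proof}

\subsection{Windows}
\begin{definition}
A \emph{filter} is a nonempty proper subset $U\subset\VV$ which is closed upward.
Its \emph{window} is $F=U\setminus SU$.
\end{definition}

Since $SU$ is also a filter, a window contains every vertex lying between two of
its elements. For each vertex $v$, the set $\{j\mid S^jv\in U\}$ has the form
$\Z_{\ge j_0}$. Hence a window meets each of the $N$ orbits of $S$ exactly once,
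and two filters differ in finitely many vertices.

\begin{proposition}\label{prop:window}
The words read from the linear extensions of a window $F$ form a twisted adapted
class, and every twisted adapted class arises in this way. Moreover, for some
$w\in W$ the map $v\mapsto w\rho(v)$ is an isomorphism $F\to(\PR,\prec)$ which
preserves residues, and preserves $p$ up to an additive constant.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:heap} and \ref{lem:cover}, the words of $F$ form one commutation
class. Call a filter \emph{good} if this is a twisted adapted class of reduced words
and, for some $w\in W$, the root at each $v\in F$ is $w\rho(v)$. For a good filter,
the last assertion follows from the same two lemmas and \eqref{eq:coord}.

We first find one good filter. The function $\max(2a,2b-h)$ is weakly increasing on
$\VV$ and takes the value $j$ at $G^ju_k$. So $\{G^ju_k\mid j\ge0,\ k\in\bar I\}$ is
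a filter, and its window is given by $0\le j<h$. As $u_1<\dots<u_{n+1}$, the
lexicographic order on $(j,k)$ is a linear extension. Its word is $\ii_0^\circ$. The
twisted Coxeter element $s_1\cdots s_{n+1}\vee$ acts by
\[ e_m\mapsto-e_{2n+3-m}\ \ (m\le n),\qquad e_{n+1}\mapsto-e_1,\qquad
e_m\mapsto-e_{2n+4-m}\ \ (m\ge n+2), \]
so it equals $\tau$. Therefore the root of $\ii_0^\circ$ at position $(j,k)$ is
\[ \tau^js_1\cdots s_{k-1}(\al_k)=\tau^j(e_1-e_{k+1})=\tau^j\rho(u_k)=\rho(G^ju_k). \]
Vertices in distinct $S$-orbits have non-proportional roots. Thus the $N$
reflections attached to $\ii_0^\circ$ are distinct, and it is a reduced word of
$w_0$ \cite[IV, \S1.4]{Bou}. This filter is good.

Next, let $v$ be a minimal element of a filter $U$, of residue $i$. The filter
$U\setminus\{v\}$ has the window $F'=(F\setminus\{v\})\cup\{Sv\}$. Here $v$ is
minimal in $F$, while $Sv$ is maximal in $F'$ and has residue $i^\vee$. So a word of
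$F$ and a word of $F'$ are related by \eqref{eq:rot}. Since $\rho(Sv)=-\rho(v)$, the
filter $U$ is good with $w$ if and only if $U\setminus\{v\}$ is good with $s_iw$. Any
two filters can be reduced to their intersection by finitely many such deletions.
Hence all filters are good.

Finally, the first vertex of a linear extension of $F$ is minimal in $U$. If $v'$ is
the last vertex, then $U\cup\{S^{-1}v'\}$ is a filter in which $S^{-1}v'$ is minimal.
So the rotation and the inverse rotation of a word of $F$ are again words of windows,
and every twisted adapted class occurs.
\end{proof}

From now on we identify the positive roots of a twisted adapted class with the
vertices of a window. Linear relations among them can be tested with $\rho$.

\begin{example}\label{ex:window}
Let $n=2$ and $U=\{(a,b)\mid a\ge0\}$. Then $F=\{(a,b)\mid a\ge 0,\ b<5\}$ is the
following quiver, drawn with its residues on the left. It is the one in
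\cite[Example 8.14]{OS16}.
\[
\scalebox{0.72}{\xymatrix@C=0.3ex@R=2.5ex{
1&(3,4)\ar[drr]&&&&(2,3)\ar[drr]&&&&(1,2)\ar[drr]&&&&(0,1)\\
2&&&(2,4)\ar[urr]\ar[dr]&&&&(1,3)\ar[urr]\ar[dr]&&&&(0,2)\ar[urr]\\
3&&(2,\frac92)\ar[ur]&&(\frac32,4)\ar[dr]&&(1,\frac72)\ar[ur]&&(\frac12,3)\ar[dr]&&(0,\frac52)\ar[ur]\\
4&&&&&(1,4)\ar[ur]\ar[drr]&&&&(0,3)\ar[ur]\\
5&&&&&&&(0,4)\ar[urr]
}}
\]
\end{example}

\section{Generalized distance and minimal pairs}\label{sec:dist}

\subsection{Normal form of a pair}
We call $(u,v)$ \emph{admissible} if $u<v$ and $Su\not\le v$. Vertices $u<v$ lie in
a common window if and only if $(u,v)$ is admissible. Indeed, $u\in U$ and $Su\le v$
give $v\in SU$; for the converse take $U=\{u'\mid u'\ge u\}$.

The \emph{gap} of an admissible pair is $t=p(u)-p(v)$. Let $\MM(u,v)$ be the set of
multisets of vertices strictly between $u$ and $v$ whose $\rho$-values add up to
$\rho(u)+\rho(v)$. By Lemma \ref{lem:interval} and Proposition \ref{prop:window},
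\begin{equation}\label{eq:M}
\text{$\MM(u,v)$ is the set of sequences below $(u,v)$ in any window containing $u$ and $v$.}
\end{equation}

We may replace $(u,v)$ by $(G^ju,G^jv)$ or by its \emph{mirror image} $(Rv,Ru)$. By
Lemma \ref{lem:sym}, this preserves admissibility, the gap and the unordered pair of
folded residues, and it carries $\MM$ along. If the folded residues are $k\le l$, we
can thus bring the pair to the \emph{normal form}
\[ u=u_k=(0,\ka),\qquad v=(c,d)\in\VV_l,\qquad\text{where }\ka=\min(k,\hh). \]
By Lemma \ref{lem:sym}(4), the normal form is determined by $k$, $l$ and $t$.

As $k\le l$, we have $\ka\le d-c\le h-\ka$. So $d\ge h$ forces $v\ge(\ka,h)=Su$.
Hence, for $u<v$ of this form, admissibility means exactly that $d<h$.

\subsection{Sequences below a pair}
For $x\in\frac12\Z$, put $\tilde x=x$ if $x\in\Z$ and $\tilde x=\hh$ otherwise, so
that $\ep_{\tilde x}=\ep_x$.

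\begin{proposition}\label{prop:key}
Let $u=(0,\ka)$ and $v=(c,d)$ be an admissible pair in normal form. Then $\MM(u,v)$
is empty unless
\begin{equation}\label{eq:meet}
0<\tilde c\le\ka<\tilde d .
\end{equation}
If \eqref{eq:meet} holds, then $\MM(u,v)=\{\us,\um\}$ when $d-c<\hh<d$, and
$\MM(u,v)=\{\us\}$ otherwise. Here
\[ \us=\{(0,\tilde d),\ (\tilde c,\ka)\},\qquad
\um=\{(0,\hh),\ (d-\hh,d),\ (\tilde c,\ka)\}, \]
and the member $(\tilde c,\ka)$ is omitted if $\tilde c=\ka$.
\end{proposition}

\begin{proof}
A vertex $(x,y)$ with $u\le(x,y)\le v$ satisfies $0\le x<y<h$, and therefore
\[ x\le\tilde x<\tilde y\le y,\qquad \tilde y\ge\ka . \]
Regard it as the increasing arc $\tilde x\to\tilde y$ on the set
$X=\{0,1,\dots,2n\}\cup\{\hh\}$. The arc determines the vertex.

Take an element of $\MM(u,v)$ and add the two arcs $\ka\to0$ and
$\tilde d\to\tilde c$. The vectors $\ep_x$ $(x\in X)$ are linearly independent, so
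each point now has as many incoming as outgoing arcs. Hence the arcs split into
directed cycles, and each cycle uses an added arc. It follows that our element is the
union of two increasing paths, possibly of length zero, which start at $0$ and
$\tilde c$ and end at $\ka$ and $\tilde d$ in some order.

Every arc of these paths has its head $\ge\ka$, and none is the arc $0\to\ka$ of $u$.
So the path ending at $\ka$ has at most one arc and does not start at $0$. Thus it
starts at $\tilde c$, and $0<\tilde c\le\ka$. The other path runs from $0$ to
$\tilde d$, and all its points after the first exceed $\ka$. This proves
\eqref{eq:meet}. An interior point of this second path is the tail $\tilde x$ of a
vertex $(x,y)$ with
\[ x\le c\le\tilde c\le\ka<\tilde x, \]
so it equals $\hh$. The second path is therefore $0\to\tilde d$ or
$0\to\hh\to\tilde d$. In the latter case $d=\tilde d>\hh$, and $(d-\hh,d)<v$ gives
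$d-c<\hh$.

It remains to check that these arcs do come from the stated vertices, and that these
lie strictly between $u$ and $v$. Assume \eqref{eq:meet}. Then $c>0$, and
$u<(0,\tilde d)<v$. If $\tilde c<\ka$, then $c$ is an integer. So is $\ka$, for
otherwise $v$ would be spin and $\tilde d=\hh=\ka$. Thus $(\tilde c,\ka)$ is a vertex
strictly between $u$ and $v$, and $\us\in\MM(u,v)$. If also $d-c<\hh<d$, then $d$ is
an integer and $\ka<\hh$. So $(0,\hh)$ and $(d-\hh,d)$ lie strictly between $u$ and
$v$, their $\rho$-values add up to $\rho(0,d)$, and $\um\in\MM(u,v)$.
\end{proof}

\begin{theorem}\label{thm:gdist}
Let $u<v$ be vertices of a window. Then
\[ \gdist(u,v)=|\MM(u,v)|\le2 . \]
Moreover, $(u,v)$ is a minimal pair of a vertex $g$ if and only if $\{g\}$ is the only
element of $\MM(u,v)$.
\end{theorem}

\begin{proof}
In Proposition \ref{prop:key}, $\us$ is one vertex or an incomparable pair, while
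$\um$ contains two vertices whose $\rho$-values add up to a root. The maps $G$ and $R$
preserve these properties, so they hold for the elements of $\MM(u,v)$. By Lemma
\ref{lem:interval} and convexity, $\us$ is simple and $\um$ is not. In view of
\eqref{eq:M}, this gives the first assertion.

If $\{g\}$ is below $(u,v)$, then $\us=\{g\}$. In this case $\um$, when it occurs, is
a pair of the same weight, and convexity gives $\{g\}\pb\um\pb(u,v)$. This gives the
second assertion.
\end{proof}

Let us solve \eqref{eq:meet}. For $k\le n$ it says that $c\in\{1,\dots,k\}$, and then
$\tilde d>k$ is automatic. For $k=n+1$ it says that $d$ is an integer greater than
$n$. So the normal forms of the non-simple pairs are as follows, with $1\le s\le k$ in
each row.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
&\text{folded residues}&v&\text{gap }t=2(c+d-\ka)\\ \hline
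\text{(a)}&k\le l\le n&(s,\ s+l)&2(l-k+2s)\\
\text{(b)}&k\le l\le n&(s,\ s+h-l)&2(h-k-l+2s)\\
\text{(c)}&k<l=n+1&(s,\ s+\hh)&h-2k+4s\\
\text{(d)}&k=l=n+1&(s-\frac12,\ s+n)&4s-2
\end{array}
\end{equation}
There is one exception. The entry $s=k=l$ of (b) or (d) has $v=Su$ and $t=2h$, and is
not admissible. Every other entry has $d<h$ and $t<2h$. The sequence $\um$ occurs only
in row (a), and there exactly when $s+l>n$.

\begin{example}
In Example \ref{ex:window}, let $v=(1,3)$. For $u=(0,2)$ we get
$\us=\{(0,3),(1,2)\}$ and $\um=\{(0,\frac52),(\frac12,3),(1,2)\}$. For $u=(0,1)$ we get
$\us=\{(0,3)\}$ and $\um=\{(0,\frac52),(\frac12,3)\}$, so this pair adds up to a root
without being minimal. Both pairs have generalized distance $2$.
\end{example}

\begin{remark}
The following picture is not used in the proofs. Place $\ep_0,\dots,\ep_{2n}$ at the
corners of a regular $h$-gon and $\ep_*$ at its center, so that roots become directed
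segments. Then \eqref{eq:meet} says that the two segments cross or are joined head to
tail. A pair adding up to a root is minimal exactly when its triangle does not have the
center in its interior. This is the projection to an eigenplane of $\tau$, as for
Dorey's fusing triangles \cite{Do91}. Reading reduced words from planar point
configurations goes back to \cite{GP80}.
\end{remark}

\section{Folded distance polynomial and denominator formulas}

Let $\ko$ be an algebraic closure of $\mathbb C(q)$, and let $q_s^2=q$. We write
$V(\varpi_i)_x$ $(i\in\bar I,\ x\in\ko^\times)$ for the fundamental $\UB$-modules,
normalized as in \cite{AK97,OS16}. Let $d_{k,l}(z)=d_{l,k}(z)$ be the denominator of
the normalized $R$-matrix on $V(\varpi_k)\otimes V(\varpi_l)_z$.

For a twisted adapted class $[\ii_0]$, let $\Phi_{[\ii_0]}(k,l)[t]$ be the set of
comparable pairs with folded residues $k$ and $l$, in either order, and with gap $t$.
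All these pairs have the same normal form. By Theorem \ref{thm:gdist} they have the
same generalized distance, which we denote by $o^{[\ii_0]}_t(k,l)$. If the set is
empty, we put $o^{[\ii_0]}_t(k,l)=0$.

\begin{definition}[\cite{OS16}]
The \emph{folded distance polynomial} is
\[ \widehat D^{[\ii_0]}_{k,l}(z)=\prod_{t\ge0}
\bigl(z-(-1)^{k+l}q_s^{\,t}\bigr)^{\lceil o^{[\ii_0]}_t(k,l)/2\rceil}. \]
\end{definition}

\begin{theorem}[\cite{Oh15}]\label{thm:Oh}
For $k\le l$ in $\bar I$,
\[
d_{k,l}(z)=
\begin{cases}
\displaystyle\prod_{s=1}^{k}\bigl(z-(-1)^{k+l}q^{\,l-k+2s}\bigr)
\bigl(z-(-1)^{k+l}q^{\,h-k-l+2s}\bigr)&\text{if } l\le n,\\
\displaystyle\prod_{s=1}^{k}\bigl(z-(-1)^{k+l}q_s^{\,h-2k+4s}\bigr)&\text{if } k<l=n+1,\\
\displaystyle\prod_{s=1}^{k}\bigl(z-q_s^{\,4s-2}\bigr)&\text{if } k=l=n+1.
\end{cases}
\]
\end{theorem}

We can now prove the first part of the result of Oh and Suh.

\begin{theorem}\label{thm:denom}
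For every twisted adapted class $[\ii_0]$ of type $A_{2n+1}$ and all $k,l\in\bar I$,
\[ d_{k,l}(z)=\widehat D^{[\ii_0]}_{k,l}(z)\,(z-q^{2n+1})^{\delta_{kl}} . \]
In particular, $\widehat D^{[\ii_0]}_{k,l}(z)$ does not depend on $[\ii_0]$.
\end{theorem}

\begin{proof}
Assume $k\le l$, and let $Z$ be the set of gaps listed for $(k,l)$ in
\eqref{eq:table}, including the exceptional gap $2h$ when $k=l$. The listed gaps are
distinct, since $p$ is injective on $\VV_l$. Theorem \ref{thm:Oh} reads
\[ d_{k,l}(z)=\prod_{t\in Z}\bigl(z-(-1)^{k+l}q_s^{\,t}\bigr), \]
and the exceptional gap contributes $(z-q^h)^{\delta_{kl}}$. By Theorem
\ref{thm:gdist}, the exponent $\lceil o^{[\ii_0]}_t(k,l)/2\rceil$ is $1$ if
$t\in Z\setminus\{2h\}$ and $\Phi_{[\ii_0]}(k,l)[t]\ne\emptyset$, and it is $0$
otherwise. So we need only show that this set is nonempty for each
$t\in Z\setminus\{2h\}$.

Let $F=U\setminus SU$ be a window for $[\ii_0]$. Choose
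$u\in F\cap(\VV_k\cup\VV_l)$ with $p(u)$ as large as possible. Applying a power of $G$
to the pair of gap $t$ in \eqref{eq:table}, or to its mirror image, we obtain a vertex
$v>u$ such that $(u,v)$ has gap $t$ and folded residues $k$ and $l$ in some order. As
$v\in U$, we have $S^{-j}v\in F$ for some $j\ge0$. This vertex lies in
$\VV_k\cup\VV_l$, so
\[ p(u)\ge p(S^{-j}v)=p(u)-t+2hj . \]
Since $t<2h$, we get $j=0$. Hence $(u,v)\in\Phi_{[\ii_0]}(k,l)[t]$.
\end{proof}

\section{Dorey's rule for \texorpdfstring{$\UB$}{type B}}

Chari and Pressley state their rule for Yangians and then transfer it to quantum affine
algebras. In the present normalization it is the following.

\begin{theorem}[{\cite[Theorem 8.1 and \S9]{CP96}}]\label{thm:CP}
Let $(i,x),(j,y),(k,z)\in\bar I\times\ko^\times$. Then
\begin{equation}\label{eq:Hom}
\Hom_{\UB}\bigl(V(\varpi_j)_y\otimes V(\varpi_i)_x,\ V(\varpi_k)_z\bigr)\ne0
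\end{equation}
if and only if $y/z=(-1)^{j+k}q_s^{A}$ and $x/z=(-1)^{i+k}q_s^{B}$, where $(i,j,k)$ and
$(A,B)$ form one of the six entries below.
\begin{equation}\label{eq:CP}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c||c|c}
(i,j,k)&(A,B)&(i,j,k)&(A,B)\\ \hline
k=i+j\le n&(-2i,\ 2j)&k<i=j=n+1&(2k-h,\ h-2k)\\
j=i+k\le n&(-2i,\ 2h-2j)&i<j=k=n+1&(-4i,\ h-2i)\\
i=j+k\le n&(2i-2h,\ 2j)&j<i=k=n+1&(2j-h,\ 4j)
\end{array}
\end{equation}
\end{theorem}

\begin{remark}
In \cite[\S7.2 and Proposition 9.1]{OS16}, the exponents in the right half of
\eqref{eq:CP} are printed with the smallest index increased by one. This is a misprint:
the coordinates computed in \cite[\S6.4]{OS16} agree with \eqref{eq:CP}.

As a check, the exponents in the right half are forced once we know that such
homomorphisms exist. The tensor product in \eqref{eq:Hom} has a simple head
\cite{KKKO15}, whose highest weight is $\varpi_i+\varpi_j$ unless $d_{i,j}(x/y)=0$
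\cite{AK97,Ka02}. The duals of $V(\varpi_i)_x$ are $V(\varpi_i)_{xq^{\pm h}}$. Hence
\eqref{eq:Hom} makes $x/y$, $q^hz/x$ and $q^hy/z$ zeros of $d_{i,j}$, $d_{i,k}$ and
$d_{j,k}$, with product $q_s^{4h}$. Let $k<i=j=n+1$. The last two zeros have exponent at
most $h+2k$, so $x/y=q_s^{4s-2}$ with $s\ge n+1-k$. The value $s=n+1$ gives the trivial
head, and distinct $k$ give distinct $s$. By induction on $k$ we get $s=n+1-k$, so both
exponents equal $h+2k$. This is the first entry on the right, and the other two follow
from it by duality.
\end{remark}

\begin{definition}[\cite{OS16}]
For a twisted adapted class $[\ii_0]$ and $\be\in\PR$ with
$\widehat\Omega(\be)=(i,p)$, put
$V_{[\ii_0]}(\be)=V(\varpi_i)_{(-1)^iq_s^{p}}$.
\end{definition}

\begin{theorem}\label{thm:Dorey}
Condition \eqref{eq:Hom} holds if and only if there are a twisted adapted class
$[\ii_0]$, a minimal pair $(\al,\be)$ of some $\ga\in\PR$ for this class, and
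$\lambda\in\ko^\times$ such that
\[ V(\varpi_i)_x=V_{[\ii_0]}(\al)_\lambda,\qquad
V(\varpi_j)_y=V_{[\ii_0]}(\be)_\lambda,\qquad
V(\varpi_k)_z=V_{[\ii_0]}(\ga)_\lambda . \]
\end{theorem}

\begin{proof}
Every admissible pair lies in a window. So, by Proposition \ref{prop:window} and Theorem
\ref{thm:gdist}, the triples $(\al,\be,\ga)$ in question are the triples of vertices
$(u,v,g)$ such that $(u,v)$ is admissible and $\{g\}$ is the only element of $\MM(u,v)$.
Let $i,j,k$ be their folded residues, and put
\[ (A,B)=\bigl(p(v)-p(g),\ p(u)-p(g)\bigr). \]
The signs in the definition of $V_{[\ii_0]}$ match those of Theorem \ref{thm:CP}. Thus
we must show that the data $(i,j,k,A,B)$ so obtained are exactly those of \eqref{eq:CP}.

These data are invariant under $G$. In normal form, where $i\le j$, the condition is that
$\tilde c=\ka$ and that $\um$ does not occur; then $g=(0,\tilde d)$. The four rows of
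\eqref{eq:table} give, in order, the following solutions.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
u&v&g&(i,j,k)&(A,B)\\ \hline
(0,i)&(i,\ i+j)&(0,\ i+j)&k=i+j\le n&(-2i,\ 2j)\\
(0,i)&(i,\ i+h-j)&(0,\ i+h-j)&j=i+k\le n&(-2i,\ 2h-2j)\\
(0,i)&(i,\ i+\hh)&(0,\ \hh)&i<j=k=n+1&(-4i,\ h-2i)\\
(0,\hh)&(\hh-k,\ h-k)&(0,\ h-k)&k<i=j=n+1&(2k-h,\ h-2k)
\end{array}
\]
These are precisely the cases of \eqref{eq:CP} with $i\le j$. Passing to the mirror image
replaces $(i,j,k,A,B)$ by $(j,i,k,-B,-A)$. The list \eqref{eq:CP} is invariant under this
substitution, so the cases with $i>j$ agree as well.
\end{proof}

\begin{corollary}[cf.\ {\cite[Corollary 9.4]{OS16}}]
For a twisted adapted class $[\ii_0]$, each $V_{[\ii_0]}(\ga)$ $(\ga\in\PR)$ is a
quotient of a tensor product of modules $V_{[\ii_0]}(\al_i)$ $(i\in I)$.
\end{corollary}

\begin{proof}
If $\ga$ is not a simple root, take a pair of weight $\ga$. By Proposition
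\ref{prop:key} and Theorem \ref{thm:gdist}, either this pair or the pair $\um$ below it
is minimal. Now apply Theorem \ref{thm:Dorey} and induction on the height of $\ga$.
\end{proof}

\end{document}
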